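\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tr}{\mathsf{T}}

\title{Non-Ramsey sets versus lines in Euclidean Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\ell_m$ for an $m$-term arithmetic progression with steps of unit length. We prove that if $X$ is any set of $s$ points which is not Ramsey, then every $\EE^n$ has a red/blue-colouring with no red copy of $X$ and no blue copy of $\ell_m$, where $m = (2s)^{40s}$. This settles a conjecture of Conlon and Wu. We also show that the bound on $m$ is optimal up to the constant in the exponent.
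\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\EE^n$ is $\RR^n$ with the Euclidean distance and a copy of a set is an isometric image of it. For finite sets $X$ and $Y$, the notation $\EE^n \rightarrow (X, Y)$ records that, however $\EE^n$ is coloured red and blue, some copy of $X$ is entirely red or some copy of $Y$ is entirely blue. Its negation is written $\EE^n \nrightarrow (X, Y)$. A finite set $X$ is \emph{Ramsey} if, for each $r$, all $r$-colourings of $\EE^n$ contain a monochromatic copy of $X$ once $n$ is large enough.

These notions are due to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}, who proved that every Ramsey set is \emph{spherical}, that is, lies on a sphere. The converse was a long-standing conjecture until P\'alv\"olgyi~\cite{Pal} recently exhibited seven points on a circle which do not form a Ramsey set. Shortly afterwards, a preprint of OpenAI~\cite{OAI}, accompanied by a Lean formalisation, gave an algebraic criterion for a set to be Ramsey.

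Let $\ell_m$ consist of $m$ equally spaced collinear points with spacing one. In answer to a question of Conlon and Fox~\cite{CF} and of Arman and Tsaturian~\cite{AT}, Conlon and Wu~\cite{CW} proved that $\EE^n \nrightarrow (\ell_3, \ell_m)$ for all $n$ when $m = 10^{50}$. This value was lowered to $1177$ by F\"uhrer and T\'oth~\cite{FT} and to $20$ by Currier, Moore and Yip~\cite{CMY}, while Leung and Yip~\cite{LY} showed that $22$ suffices if the blue progression is given an arbitrary prescribed spacing.

It is natural to ask which sets can take the place of $\ell_3$ in this theorem. Ramsey sets cannot, by an argument of Szlam~\cite{Sz}. Indeed, given a colouring with no red $X$ and no blue $\ell_m$, fix a unit vector $v$ and label each point $x$ with the least $j \in \{1, \dots, m\}$ for which $x + jv$ is red. This is an $m$-colouring with no monochromatic copy of $X$. Conlon and Wu~\cite[Conjecture~4.1]{CW} conjectured that there is no other obstruction, so that $X$ is Ramsey precisely when, for every $m$, there is an $n$ with $\EE^n \rightarrow (X, \ell_m)$. The strongest result in this direction is due to Conlon and F\"uhrer~\cite{CFu}, who showed that for every non-spherical $X$ there is an $m = m(X)$ with $\EE^n \nrightarrow (X, \ell_m)$ for all $n$. In view of P\'alv\"olgyi's example, this does not cover all non-Ramsey sets. We prove the full conjecture, with a value of $m$ that depends only on the number of points.

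\begin{theorem} \label{thm:upper}
If $X$ is a set of $s$ points which is not Ramsey and $m = (2s)^{40s}$, then $\EE^n \nrightarrow (X, \ell_m)$ for all $n$.
\end{theorem}

The uniformity is new even for non-spherical sets, since the value of $m$ in~\cite{CFu} depends on Diophantine properties of $X$. Our second result says that the superexponential growth in Theorem~\ref{thm:upper} is necessary.

\begin{theorem} \label{thm:lower}
For every sufficiently large $s$, there are a non-spherical set $X$ with at most $s$ points and a natural number $n$ such that every colouring of $\EE^n$ with at most $s^{s/500}$ colours contains a monochromatic copy of $X$. In particular, $\EE^n \rightarrow (X, \ell_m)$ for all $m \leq s^{s/500}$.
\end{theorem}

The colourings in~\cite{CFu, CW, CMY, FT, LY} are all constant on spheres about the origin, so they cannot exclude a spherical set. We start instead from the invariant used in~\cite{OAI} to avoid non-Ramsey sets, a quadratic map with values in $\RR \otimes_{\QQ} \RR$. The difficulty is that its leading coefficient along a line depends on the direction of the line, so we have no control over its distribution along a copy of $\ell_m$. Our main idea is to add a term of degree four which cancels on every copy of $X$ and has the same leading coefficient along every line. We then conclude, as Conlon and F\"uhrer did, by estimating Weyl sums. The criterion from~\cite{OAI} is used as a black box in the proofs of both theorems, though it is not needed for the non-spherical case of Theorem~\ref{thm:upper}.

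\section{Preliminaries}

We begin by stating the criterion. Let $B = \RR \otimes_{\QQ} \RR$. This is a commutative ring and $\mu(\alpha \otimes \beta) = \alpha\beta$ defines a ring homomorphism $\mu : B \to \RR$, whose kernel we denote by $\fa$. Let $\mathcal{A}$ be the space of affine functions $\RR^d \to \RR$, viewed as a vector space over $\QQ$. For $T = \sum_j f_j \otimes g_j \in \mathcal{A} \otimes_{\QQ} \mathcal{A}$ and $a \in \RR^d$, put
\[T(a) = \sum_j f_j(a) \otimes g_j(a) \in B \qquad \text{and} \qquad G(T) = \sum_j (\nabla f_j)(\nabla g_j)^{\tr} \in \RR^{d \times d}.\]
The rule $(\alpha \otimes \beta)(f \otimes g) = \alpha f \otimes \beta g$ makes $\mathcal{A} \otimes_{\QQ} \mathcal{A}$ a $B$-module and, for $\theta \in B$,
\begin{equation} \label{eq:module}
(\theta T)(a) = \theta\, T(a) \qquad \text{and} \qquad G(\theta T) = \mu(\theta) G(T).
\end{equation}
We write $T_0 = \sum_{j=1}^d \pi_j \otimes \pi_j$, where $\pi_1, \dots, \pi_d$ are the coordinate functions, so that $G(T_0)$ is the identity matrix $I_d$.

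\begin{theorem}[{\cite[Theorem~1.1 and Proposition~2.1]{OAI}}] \label{thm:criterion}
Let $X$ be a finite set of at least two points whose affine span is $\RR^d$. Then $X$ is Ramsey if and only if there is some $T \in \mathcal{A} \otimes_{\QQ} \mathcal{A}$ with $G(T) = I_d$ and $T(a) = 0$ for all $a \in X$.
\end{theorem}

In~\cite{OAI}, $T$ is also required to be invariant under exchanging the two tensor factors. This makes no difference, as we may average $T$ with its image under that exchange. The following consequence is also from~\cite{OAI}, but we include the short deduction.

\begin{lemma} \label{lem:quad}
Let $\{a_1, \dots, a_s\}$ be a spherical set with $s \geq 2$. Suppose that for each $i$ there are affine functions $f_i$ and $g_i$ whose product is $1$ at $a_i$ and $0$ at every other $a_j$. Then $\{a_1, \dots, a_s\}$ is Ramsey.
\end{lemma}

\begin{proof}
We may assume that the points affinely span $\RR^d$ and all have norm $R$. Let $T' = T_0 - R^2 \otimes 1$, so that $G(T') = I_d$ and the vector $b = (T'(a_j))_j$ lies in $\fa^s$. Let $H$ be the $s \times s$ matrix over $B$ with entries $H_{ji} = f_i(a_j) \otimes g_i(a_j)$. Then $\mu(H) = I_s$, so $\mu(\det H) = 1$. Put $\theta = \operatorname{adj}(H) b \in \fa^s$ and
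\[T = (\det H) T' - \sum_i \theta_i (f_i \otimes g_i).\]
By~\eqref{eq:module}, $G(T) = I_d$ and $(T(a_j))_j = (\det H) b - H\theta = 0$, so Theorem~\ref{thm:criterion} applies.
\end{proof}

We also need a standard estimate for Weyl sums. Write $e(u) = e^{2\pi i u}$ and let $\|u\|$ be the distance from $u$ to the nearest integer. For a fixed natural number $m$, define
\[S_D(\alpha) = \sup_P \bigg| \frac1m \sum_{k=1}^m e(\alpha k^D + P(k)) \bigg|,\]
where $P$ ranges over all real polynomials of degree less than $D$. The function $S_D$ has period one and, being a supremum of uniformly Lipschitz functions, is continuous.

\begin{lemma} \label{lem:weyl}
For $D \in \{2, 4\}$, $\int_0^1 S_D(\alpha)\, d\alpha \leq 2 m^{-1/2^D}$.
\end{lemma}

\begin{proof}
Applying Weyl differencing $D$ times (see~\cite[Lemma~2.3]{Vau}) removes $P$ and gives
\[(m S_D(\alpha))^{2^D} \leq (2m)^{2^D - D - 1} \sum_{|h_1|, \dots, |h_D| < m} N(h)\, e(D!\, h_1 \cdots h_D\, \alpha),\]
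where $N(h) \leq m$ counts the integers $k$ such that $1 \leq k + \sum_{j \in J} h_j \leq m$ for all $J \subseteq \{1, \dots, D\}$. On integrating over $\alpha$, only the terms with $h_1 \cdots h_D = 0$ survive and there are at most $D(2m)^{D-1}$ of these. Hence $\int_0^1 S_D^{2^D} \leq D 2^{2^D - 2}/m \leq 2^{2^D}/m$ and the result follows from H\"older's inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

Fix $n$ and a non-Ramsey set $X = \{a_1, \dots, a_s\}$, which we may assume affinely spans $\RR^d$. Sets with at most two points are Ramsey, so $s \geq 3$. The colouring will be built from the maps provided by the following lemma.

\begin{lemma} \label{lem:maps}
There are finitely many maps $\Psi_0, \dots, \Psi_N : \EE^n \to \RR^s$ with the following properties.
\begin{enumerate}
\item[(a)] If $x_1, \dots, x_s$ is a copy of $X$, with $x_i$ corresponding to $a_i$, then $\sum_{i=1}^s \Psi_j(x_i)_i$ equals $1$ for $j = 0$ and $0$ for $j \geq 1$.
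\item[(b)] For each $h \in \ZZ^s$, either all the functions $h \cdot \Psi_j$ vanish identically or there are $D(h) \in \{2, 4\}$ and a non-zero vector $\gamma(h) = (\gamma_0, \dots, \gamma_N)$ such that the following holds. For every $j$, every $x \in \EE^n$ and every unit vector $v$, the function $k \mapsto h \cdot \Psi_j(x + kv)$ on $\ZZ$ is a real polynomial of degree at most $D(h)$ in which the coefficient of $k^{D(h)}$ is $\gamma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every copy of $X$ in $\EE^n$ has the form $x_i = f(a_i)$ for an affine isometric embedding $f = (f_1, \dots, f_n) : \RR^d \to \RR^n$. For such a map, $\sum_l (\nabla f_l)(\nabla f_l)^{\tr} = I_d$ and $|f(a)|^2 - |a|^2$ is an affine function of $a$. We will also use that, for a unit vector $v$,
\begin{equation} \label{eq:line}
|x + kv|^2 = k^2 + 2\langle x, v \rangle k + |x|^2.
\end{equation}

Suppose first that $X$ is not spherical, that is, no affine function agrees with $|a|^2$ on $X$. Then, as in~\cite{EGMRSS}, there is $c \in \RR^s$ such that $\sum_i c_i |a_i|^2 = 1$ and $\sum_i c_i g(a_i) = 0$ for all affine $g$. Take $N = 0$ and $\Psi_0(x) = |x|^2 c$. Then (a) is immediate and, by~\eqref{eq:line}, (b) holds with $D(h) = 2$ and $\gamma_0 = h \cdot c$ whenever $h \cdot c \neq 0$.

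Suppose now that $X$ is spherical. Consider the $\QQ$-subspace
\[\mathcal{N} = \{(T(a_1), \dots, T(a_s)) : T \in \mathcal{A} \otimes_{\QQ} \mathcal{A},\ G(T) = 0\}\]
of $B^s$ and the vector $\omega = (T_0(a_1), \dots, T_0(a_s))$. If $\omega$ were in $\mathcal{N}$, witnessed by $T$, then $T_0 - T$ would show that $X$ is Ramsey, by Theorem~\ref{thm:criterion}. Hence $\omega \notin \mathcal{N}$ and there are $\QQ$-linear maps $\lambda_1, \dots, \lambda_s : B \to \QQ$ such that the functional $\Lambda(z) = \sum_i \lambda_i(z_i)$ on $B^s$ vanishes on $\mathcal{N}$ and has $\Lambda(\omega) = 1$.

Let $\lambda = (\lambda_1, \dots, \lambda_s) : B \to \QQ^s$. Choose $\theta_1, \dots, \theta_s \in \fa$ whose images under $\lambda$ span $\lambda(\fa)$ and $\eta_1, \dots, \eta_s \in B$ whose images span $\lambda(B)$. Writing $q(x) = \sum_{l=1}^n \xi_l \otimes \xi_l$ for $x = (\xi_1, \dots, \xi_n)$, we take $N = 2s$ and, for $1 \leq j \leq s$, define
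\[\Psi_0(x) = \lambda(q(x)), \qquad \Psi_j(x) = \lambda\big(\theta_j (|x|^2 \otimes |x|^2)\big), \qquad \Psi_{s+j}(x) = \lambda\big(\eta_j (|x|^2 \otimes 1)\big).\]

To check (a), let $x_i = f(a_i)$ be a copy of $X$. The tensor $T = \sum_l f_l \otimes f_l$ has $T(a_i) = q(x_i)$ and $G(T - T_0) = 0$. Therefore $(q(x_i))_i - \omega \in \mathcal{N}$, which gives (a) for $\Psi_0$. Because $X$ is spherical, there is an affine function $g$ with $g(a_i) = |x_i|^2$ for all $i$. By~\eqref{eq:module}, $G(\theta_j (g \otimes g)) = 0$, since $\mu(\theta_j) = 0$, and $G(\eta_j (g \otimes 1)) = 0$, since the constant function has zero gradient. Thus $\Lambda$ kills the vectors of values of both tensors, which is (a) for $\Psi_j$ and $\Psi_{s+j}$.

To check (b), fix $h$ and put $\psi = h \cdot \lambda : B \to \QQ$. If $\psi = 0$, then every $h \cdot \Psi_j$ vanishes, so assume that $\psi \neq 0$. For integer $k$, bilinearity and~\eqref{eq:line} show that
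\[q(x + kv), \qquad |x + kv|^2 \otimes |x + kv|^2 \qquad \text{and} \qquad |x + kv|^2 \otimes 1\]
are polynomials in $k$ with coefficients in $B$. The first has degree at most two, while the second and third have leading terms $(1 \otimes 1)k^4$ and $(1 \otimes 1)k^2$, respectively.

If $\psi$ does not vanish on $\fa$, take $D(h) = 4$. The coefficient of $k^4$ in $h \cdot \Psi_j(x + kv)$ is $\psi(\theta_j)$ for $1 \leq j \leq s$ and zero for all other $j$. By the choice of the $\theta_j$, these are not all zero.

If $\psi$ vanishes on $\fa$, take $D(h) = 2$. As $\fa$ is an ideal, $h \cdot \Psi_j$ vanishes identically for $1 \leq j \leq s$. Moreover, $q(x) - |x|^2 \otimes 1 \in \fa$, so $h \cdot \Psi_0(x) = \psi(|x|^2 \otimes 1)$ and the coefficient of $k^2$ in $h \cdot \Psi_0(x + kv)$ is $\psi(1 \otimes 1)$, whatever the direction $v$. Finally, the coefficient of $k^2$ in $h \cdot \Psi_{s+j}(x + kv)$ is $\psi(\eta_j)$ and these are not all zero, since $\psi \neq 0$.
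\end{proof}

Given $t = (t_0, \dots, t_N) \in \RR^{N+1}$, let $\Psi = \sum_j t_j \Psi_j$. We colour $x$ red if $\|\Psi(x)_i\| < 1/(4s)$ for all $1 \leq i \leq s$ and blue otherwise. If $x_1, \dots, x_s$ is a copy of $X$, then $\sum_i \Psi(x_i)_i = t_0$ by (a). Hence there is no red copy of $X$ provided that $\|t_0\| \geq 1/4$. It remains to choose such a $t$ for which there is no blue copy of $\ell_m$.

To detect red points, let $L = 4s^4$ and consider the trigonometric polynomial
\[K(y) = \prod_{i=1}^s \cos^{2L}(\pi y_i) = \sum_{h \in \ZZ^s} \kappa_h\, e(h \cdot y).\]
The coefficients $\kappa_h$ are non-negative and sum to one. Writing $\kappa = (2s)^{-2s}$, we have
\[\kappa_0 = \bigg(4^{-L}\binom{2L}{L}\bigg)^s \geq (2\sqrt{L})^{-s} = \kappa.\]
If $x$ is blue, then the inequality $\cos u \leq e^{-u^2/2}$, valid for $0 \leq u \leq \pi/2$, gives
\begin{equation} \label{eq:blue}
K(\Psi(x)) \leq \cos^{2L}\Big(\frac{\pi}{4s}\Big) \leq e^{-2s^2} \leq (es)^{-2s} < \frac{\kappa}{2}.
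\end{equation}

Let $Z$ be the set of those $h$ for which all the $h \cdot \Psi_j$ vanish identically, noting that $0 \in Z$. For $h \notin Z$, (b) says that $h \cdot \Psi(x + kv)$ is a polynomial in $k$ of degree at most $D(h)$ in which the coefficient of $k^{D(h)}$ is $t \cdot \gamma(h)$. Hence, for every $x$ and every unit vector $v$,
\begin{equation} \label{eq:average}
\frac1m \sum_{k=1}^m K(\Psi(x + kv)) \geq \kappa - Y(t), \qquad \text{where } Y(t) = \sum_{h \notin Z} \kappa_h S_{D(h)}(t \cdot \gamma(h)).
\end{equation}
The point is that $Y(t)$ does not depend on $x$ or $v$.

Now choose $t$ uniformly at random from $[0, R]^{N+1}$, where $R$ is a large integer. For each $h \notin Z$, the vector $\gamma(h)$ is non-zero, so the distribution of $t \cdot \gamma(h)$ mod $1$ converges weakly to the uniform distribution as $R \to \infty$. Only finitely many $\kappa_h$ are non-zero, so, by Lemma~\ref{lem:weyl}, the expectation of $Y(t)$ is less than $\frac52 m^{-1/16}$ when $R$ is sufficiently large. By Markov's inequality, $Y(t) \leq 5m^{-1/16}$ with probability greater than $1/2$, while $\|t_0\| \geq 1/4$ with probability exactly $1/2$. Fix a $t$ for which both events hold. Since $m = (2s)^{40s}$ and $s \geq 3$,
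\[Y(t) \leq 5 (2s)^{-s/2} \kappa < \frac{\kappa}{2}.\]
Comparing~\eqref{eq:blue} with~\eqref{eq:average}, we see that every copy of $\ell_m$ contains a red point, which completes the proof.

\section{Proof of Theorem~\ref{thm:lower}}

We first show that a certain pair of equations, one linear and one quadratic, has a monochromatic solution in every colouring of $\RR$ with not too many colours. We then turn these solutions into copies of a single non-spherical set.

Let $k$ be large, let $c_1, \dots, c_k$ be algebraically independent real numbers and let $\FF = \QQ(c_1, \dots, c_k)$. We regard $\FF$ as a countable discrete group under addition and fix a F\o lner sequence in it. For a bounded function $g$ on $\FF$, let $\MM g$ be the limit, along a fixed non-principal ultrafilter, of the averages of $g$ over the sets in this sequence. Then $\MM$ is linear, positive and translation invariant, with $\MM 1 = 1$.

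Let $\widehat{\FF}$ be the compact group of homomorphisms $\phi : \FF \to \RR/\ZZ$. It is a vector space over $\FF$ under the action $(c\phi)(x) = \phi(cx)$. For a finite Borel measure $\sigma$ on $\widehat{\FF}$, write $\check\sigma(y) = \int e(\phi(y))\, d\sigma(\phi)$. The F\o lner averages of $e(\phi(y))$ tend to zero for each $\phi \neq 0$, so the dominated convergence theorem gives
\begin{equation} \label{eq:atoms}
\MM_y\, \check\sigma(y) e(-\phi(y)) = \sigma(\{\phi\}) \qquad \text{and} \qquad \MM_y\, \check\sigma(y) \check\tau(z - y) = \sum_{\phi} \sigma(\{\phi\}) \tau(\{\phi\}) e(\phi(z)).
\end{equation}
For any bounded real function $g$, the function $y \mapsto \MM_x\, g(x) g(x + y)$ is positive definite. By Bochner's theorem, it equals $\check\sigma$ for some non-negative measure $\sigma$ and, in particular, has non-negative mean. Taking $g = 1_E - \MM 1_E$ shows that, for every $E \subseteq \FF$,
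\begin{equation} \label{eq:corr}
\MM_y \MM_x\, 1_E(x) 1_E(x + y) \geq (\MM 1_E)^2.
\end{equation}

The next lemma is the heart of the proof. The argument with dissociated sets in it is adapted from the proof of Chang's theorem on large spectra~\cite{Cha}.

\begin{lemma} \label{lem:dilates}
If $k$ is sufficiently large and $E \subseteq \FF$ satisfies $\MM 1_E \geq k^{-k/50}$, then every $z \in \FF$ can be written as $c_1 y_1 + \dots + c_k y_k$ with $y_1, \dots, y_k \in E - E$.
\end{lemma}

\begin{proof}
Put $\delta = k^{-k/50}$ and let $F$ be the multiple of $y \mapsto \MM_x\, 1_E(x) 1_E(x + y)$ with $\MM F = 1$. Then $F$ is supported on $E - E$ and, by~\eqref{eq:corr}, $0 \leq F \leq 1/\delta$. Write $F = \check\sigma$ and $a(\phi) = \sigma(\{\phi\})$. By~\eqref{eq:atoms},
\[a(\phi) = \MM_y\, F(y) \cos 2\pi \phi(y) \in [0, 1], \qquad a(0) = 1, \qquad \sum_\phi a(\phi) \leq F(0) \leq 1/\delta.\]
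The function $F(y/c_j)$ is the transform of a measure with an atom of mass $a(c_j \phi)$ at each $\phi$. Applying the second identity in~\eqref{eq:atoms} repeatedly, we find that the iterated convolution of these $k$ functions with respect to $\MM$ takes the value
\[\sum_\phi p(\phi) e(\phi(z)), \qquad \text{where } p(\phi) = \prod_{j=1}^k a(c_j \phi),\]
at $z$. If this is non-zero, then $z$ has a representation of the required form. As $p(0) = 1$, it suffices to prove that $\sum_{\phi \neq 0} p(\phi) < 1$.

Let $\Omega$ be the set of $\phi \neq 0$ with $p(\phi) \geq \delta^4$. By the Cauchy--Schwarz inequality,
\begin{equation} \label{eq:tail}
\sum_{\phi \notin \Omega \cup \{0\}} p(\phi) \leq \delta^2 \sum_\phi \sqrt{a(c_1 \phi) a(c_2 \phi)} \leq \delta.
\end{equation}
To handle $\Omega$, we will use that, by Jensen's inequality, every bounded real function $g$ satisfies
\begin{equation} \label{eq:jensen}
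\MM(Fg) \leq \log \MM(F e^g) \leq \frac{k \log k}{50} + \log \MM e^g.
\end{equation}

We first bound the individual terms. For $\phi \neq 0$, the characters $c_1 \phi, \dots, c_k \phi$ are linearly independent over $\ZZ$. Approximating uniformly by trigonometric polynomials, it follows that any continuous function of $(\phi(c_1 y), \dots, \phi(c_k y))$ has mean equal to its integral over $(\RR/\ZZ)^k$. Taking $g(y) = -\sqrt{k} \sum_j (1 - \cos 2\pi \phi(c_j y))$ and using that $1 - \cos 2\pi u \geq 8u^2$ for $|u| \leq 1/2$, we get
\[\MM e^g \leq \bigg( \int_{\RR} e^{-8\sqrt{k} u^2}\, du \bigg)^k \leq k^{-k/4}.\]
Therefore, \eqref{eq:jensen} gives $\sum_j (1 - a(c_j \phi)) \geq (\frac14 - \frac1{50}) \sqrt{k} \log k \geq \sqrt{k}$ and so
\begin{equation} \label{eq:single}
p(\phi) \leq e^{-\sqrt{k}} \qquad \text{for all } \phi \neq 0.
\end{equation}

We now bound the size of $\Omega$. Recall that a family of characters is \emph{dissociated} if no non-trivial linear combination of its members with coefficients in $\{-1, 0, 1\}$ is zero. Suppose that $\phi_1, \dots, \phi_d \in \Omega$ are dissociated, where $d = \lceil k^{1/3} \rceil$. Express them in terms of a basis for their span over $\FF$ and let $\FF_0$ be the subfield of $\FF$ generated by the at most $d^2$ resulting coordinates. The transcendence degree of $\FF$ over $\FF_0$ is at least $k - d^2 \geq k/2$, so there is a set $J$ of at least $k/2$ indices such that the $c_j$ with $j \in J$ are algebraically, and hence linearly, independent over $\FF_0$. If $\sum_{j \in J} c_j \sum_i \epsilon_{ij} \phi_i = 0$ with $\epsilon_{ij} \in \{-1, 0, 1\}$, then comparing coordinates shows that each inner sum is zero, so that every $\epsilon_{ij}$ is zero. That is, the $d|J|$ characters $c_j \phi_i$ with $j \in J$ are dissociated.

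Put $\rho = \delta^{8/k} = k^{-4/25}$ and $g(y) = \rho \sum_i \sum_{j \in J} \cos 2\pi \phi_i(c_j y)$. Since $\prod_{j \in J} a(c_j \phi_i) \geq p(\phi_i) \geq \delta^4$, the AM--GM inequality gives $\sum_{j \in J} a(c_j \phi_i) \geq \rho |J|$ for each $i$, so $\MM(Fg) \geq \rho^2 d |J|$. On the other hand, $e^{\rho u} \leq \cosh \rho + u \sinh \rho$ for $|u| \leq 1$, so expanding the product and using dissociativity gives
\[\MM e^g \leq \MM_y \prod_{i} \prod_{j \in J} \big(\cosh \rho + \sinh \rho \cos 2\pi \phi_i(c_j y)\big) = (\cosh \rho)^{d|J|} \leq e^{\rho^2 d |J|/2}.\]
By~\eqref{eq:jensen}, $\rho^2 d |J|/2 \leq (k \log k)/50$. Hence $d \leq k^{8/25} \log k$, which is false for large $k$.

A maximal dissociated subset of $\Omega$ therefore has fewer than $d$ elements. Every member of $\Omega$ is a $\{-1, 0, 1\}$-combination of these elements, so $|\Omega| \leq 3^d$. Together with~\eqref{eq:tail} and~\eqref{eq:single}, this gives $\sum_{\phi \neq 0} p(\phi) \leq \delta + 3^d e^{-\sqrt{k}} < 1$ for large $k$, as required.
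\end{proof}

Let $r = \lfloor k^{k/101} \rfloor$ and let $w \in \RR^{4k}$ be the concatenation of the $k$ blocks $(c_j, c_j, -c_j, -c_j)$. The entries of $w$ are non-zero and satisfy $\sum_i w_i = \sum_i w_i^3 = 0$.

\begin{lemma} \label{lem:system}
If $k$ is sufficiently large, then every $r$-colouring of $\FF$ contains $u_1, \dots, u_{4k}$, not necessarily distinct, which have the same colour and satisfy
\begin{equation} \label{eq:system}
\sum_i w_i u_i = 0 \qquad \text{and} \qquad \sum_i w_i u_i^2 = 1.
\end{equation}
\end{lemma}

\begin{proof}
Some colour class $A$ has $\MM 1_A \geq 1/r$. By~\eqref{eq:corr} and the fact that $\MM 1_{\{0\}} = 0$, there is $h \neq 0$ such that $E = A \cap (A - h)$ has $\MM 1_E \geq 1/(2r^2) \geq k^{-k/50}$. By Lemma~\ref{lem:dilates}, there are $x_j$ and $y_j$ with $x_j, x_j + y_j \in E$ and $\sum_j c_j y_j = 1/(2h)$. Take the $j$th block of $u$ to be
\[(x_j,\ x_j + y_j + h,\ x_j + y_j,\ x_j + h) \in A^4.\]
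This block contributes $0$ to the first sum in~\eqref{eq:system} and $2h c_j y_j$ to the second.
\end{proof}

We can now prove Theorem~\ref{thm:lower}. Given $s$, take $k = \lfloor s/4 \rfloor$, so that $r \geq s^{s/500}$ when $s$ is large. By Lemma~\ref{lem:system} and compactness, there is a finite set $U \subset \RR$ every $r$-colouring of which contains a monochromatic solution to~\eqref{eq:system}. Let $\mathcal{S} \subseteq U^{4k}$ be the set of all solutions in $U$. In the spirit of Frankl and R\"odl's proof that simplices are Ramsey~\cite{FR}, we will choose $X$ so large that what remains of it after subtracting any one of these solutions is a Ramsey set.

Fix $u^* \in \mathcal{S}$ and a real number $R > \max_{u \in \mathcal{S}} |u|^2$. Let $\Pi = I_{4k} - ww^{\tr}/|w|^2$ be the orthogonal projection onto $w^\perp$ and define
\[\Gamma = R\,\Pi + u^* (u^*)^{\tr} \qquad \text{and} \qquad \Gamma_u = \Gamma - uu^{\tr} \quad \text{for } u \in \mathcal{S}.\]
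Since $\mathcal{S} \subset w^\perp$, each of these matrices is positive semidefinite with kernel exactly $\RR w$. They are therefore the Gram matrices of sets of $4k$ distinct points, which we call $X$ and $P_u$, respectively. As $\sum_i w_i \Pi_{ii} = \sum_i w_i - \sum_i w_i^3/|w|^2 = 0$, the second equation in~\eqref{eq:system} gives
\[\sum_i w_i \Gamma_{ii} = 1 \qquad \text{and} \qquad \sum_i w_i (\Gamma_u)_{ii} = 0.\]
The points $a_i$ of $X$ satisfy $\sum_i w_i a_i = 0$, so $\sum_i w_i |a_i - z|^2 = 1$ for every $z$. This sum would be zero if the $a_i$ were equidistant from $z$, so $X$ is not spherical.

We claim that each $P_u = \{p_1, \dots, p_{4k}\}$ is Ramsey. The column space of $\Gamma_u$ is $w^\perp$, so every vector in $w^\perp$ is the list of values of a linear function at $p_1, \dots, p_{4k}$. One such vector is $(|p_i|^2)_i$, which shows that $P_u$ is spherical. Moreover, given $i$, we may choose distinct $j, l \neq i$ and consider the vectors $e_i - (w_i/w_j) e_j$ and $e_i - (w_i/w_l) e_l$, where $e_1, \dots, e_{4k}$ is the standard basis. Both lie in $w^\perp$ and their coordinatewise product is $e_i$. The claim now follows from Lemma~\ref{lem:quad}.

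A Cartesian product of Ramsey sets is Ramsey~\cite[Theorem~20]{EGMRSS}, so $P = \prod_{u \in \mathcal{S}} P_u$ is Ramsey. Choose $n$ so that every $r^{|U|}$-colouring of $\EE^{n-1}$ contains a monochromatic copy of $P$. Given an $r$-colouring $\chi$ of $\EE^n = \RR \times \EE^{n-1}$, colour each $z \in \EE^{n-1}$ by the list $(\chi(y, z))_{y \in U}$. We obtain a copy $P'$ of $P$ such that the colour of a point of $U \times P'$ depends only on its first coordinate. This defines an $r$-colouring of $U$, which contains a monochromatic solution $u \in \mathcal{S}$. Let $p'_1, \dots, p'_{4k}$ be a copy of $P_u$ in $P'$. Then the points $(u_i, p'_i)$ all have the same colour and, since $uu^{\tr} + \Gamma_u = \Gamma$, they form a copy of $X$. This proves the first assertion of Theorem~\ref{thm:lower} and the second follows from Szlam's argument, given in the introduction.

\section{Concluding remarks}

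Let $m(s)$ be the least $m$ such that $\EE^n \nrightarrow (X, \ell_m)$ for all $n$ and all non-Ramsey sets $X$ with at most $s$ points. Our two theorems show that $m(s) = s^{\Theta(s)}$. Theorem~\ref{thm:lower} also shows that the $(2s+1)^s$ colours used in~\cite[Section~2]{OAI} to avoid an $s$-point non-Ramsey set are optimal up to a constant in the exponent. We have not tried to optimise our constants and we do not know whether $\log m(s)/(s \log s)$ tends to a limit.

For non-spherical sets, only $D = 2$ occurs in Lemma~\ref{lem:maps}, so the argument of Section~3 works with $m = 10^4 (2s)^{8s}$. In particular, $m = 10^{23}$ works for every set of three collinear points, including the triples with an irrational ratio of distances that were singled out in~\cite{CW}. For $\ell_3$ itself, our method does not improve on the value $20$ from~\cite{CMY}. Since $\EE^2 \rightarrow (\ell_3, \ell_3)$~\cite{CMY2}, the best possible value lies between $4$ and $20$, and determining it remains an open problem.

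\end{document}
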